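\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{as}{Theorem}[section]
\newtheorem{theorem}[as]{Theorem}
\newtheorem{coro}[as]{Corollary}
\newtheorem{lemma}[as]{Lemma}
\newtheorem{definition}[as]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The product bound for acyclic subgraphs is nearly tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $f(n)$ for the largest chromatic number of an oriented graph all of whose acyclic subgraphs are $n$-colorable.
A product coloring gives $f(n) \le n^2$. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e asked for the true value,
and the best published lower bound has exponent $4/3$. It is proved that $f(n)=n^{2-o(1)}$.
Thus there are oriented graphs $G$ of arbitrarily large chromatic number in which no acyclic subgraph needs more than
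$\chi(G)^{1/2+o(1)}$ colors. It follows that the problem has a different exponent for general oriented graphs than for tournaments,
which answers a question of Nassar and Yuster.
\end{abstract}

\section{Introduction}

Graphs here are finite, with no loops or multiple edges. An {\em oriented graph} is a graph in which every edge has been given a direction,
and it is a {\em tournament} if every two vertices are adjacent. It is {\em acyclic} if it contains no directed cycle.
Directions are ignored when we speak of adjacency, of proper colorings, or of the chromatic number $\chi$.

How much of its chromatic number must an oriented graph lose when we pass to an acyclic subgraph?
This problem was posed by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{AHSRT}.
We use the notation of Nassar and Yuster \cite{NY}.

\begin{definition}\label{def:1}
Denote by $f(G)$ the largest value of $\chi(H)$ over the acyclic subgraphs $H$ of an oriented graph $G$.
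Denote by $f(n)$ the largest chromatic number of an oriented graph with $f(G) \le n$,
and by $g(n)$ the largest order of a tournament with $f(G) \le n$.
\end{definition}

Given an ordering of the vertices, the forward edges form an acyclic subgraph, and so do the backward edges.
If each of the two has a proper $n$-coloring, then the pairs of colors properly color the whole graph.
Hence $g(n) \le f(n) \le n^2$, as noted in \cite{AHSRT}.

Subsequent work has concentrated on tournaments. Nassar and Yuster \cite{NY} proved that
$n^{8/7}/4 \le g(n) \le n^2-\Omega(n)$ and that $f(2)=g(2)=3$. They conjectured that $g(n)=o(n^2)$
and asked whether $f(n)=g(n)$ for larger $n$. Fox, Kwan and Sudakov \cite{FKS} confirmed the conjecture by showing that
\begin{equation}\label{e:fks}
\Omega\left((n/\log n)^{4/3}\right) \le g(n) \le n^{9/5+o(1)}\;.
\end{equation}
Yuster \cite{Y} extended their upper bound to oriented graphs with no two large disjoint vertex sets that have no edge between them.
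For $f(n)$ itself, the best published bounds we are aware of are the lower bound in (\ref{e:fks}) and the product bound $n^2$.
Our main result shows that the product bound has the correct exponent.

\begin{theorem}\label{t:1}
For every sufficiently large $n$ there is an oriented graph $G$ with $f(G) \le n$ and
$$
\chi(G) \ge n^{2-21(\ln\ln n/\ln n)^{1/3}}\;.
$$
Consequently, $f(n)=n^{2-o(1)}$.
\end{theorem}

Together with (\ref{e:fks}), this answers the question from \cite{NY} in the negative.

\begin{coro}\label{c:1}
$f(n) \ge n^{1/5-o(1)}g(n)$. In particular, $f(n) > g(n)$ for all sufficiently large $n$.
\end{coro}

The function $f(n)$ arose from Burr's conjecture \cite{B} that chromatic number $2n-2$ forces every oriented tree on $n$ vertices.
Chromatic number $n$ suffices in an acyclic graph \cite{AHSRT}, so $f(n-1)+1$ suffices in general.
By Theorem \ref{t:1}, no bound of the form $n^{2-c}$ with $c>0$ can be obtained in this way.
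Other methods have given $O(n^{3/2})$ \cite{BGR} and recently $O(n\log n)$ \cite{FLC}.
Theorem \ref{t:1} does not decide whether $f(n)=o(n^2)$, as suggested in \cite{Y}, and it does not determine the exponent of $g(n)$.

Our graph is built in levels, and it is very large. A vertex is a rule that selects one of $n$ colors after seeing how the lower levels are ordered
and where the vertex itself has been placed among them. We put in every directed edge that respects these rules, so $f(G) \le n$ is immediate.
The work lies in bounding $\chi(G)$. Given a proper coloring with too few classes, we find on each level $\Omega(n)$ classes,
each of which is governed by a single color used at a single place. We then arrange that the vertices examined on all later levels
have neighbors in these classes, so that each level exhibits new classes.
Each level adds two places at which later vertices need colors of their own. This is why the argument can run for $n^{1-o(1)}$ levels.

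Several ingredients have earlier sources. Functions serve as vertices in the exponential graphs of El-Zahar and Sauer \cite{ES} and of Shitov \cite{S},
and adding levels in order to defeat a given coloring goes back to Zykov \cite{Z}.
That a large independent set in a graph power is governed by few coordinates is the theme of Dinur, Friedgut and Regev \cite{DFR}.
Lemma \ref{l:pattern} is an ordered and approximate relative of the results of Kiselev and Kupavskii \cite{KK} on trivial colors in Kneser graphs.
Its proof replaces a family by small kernels, in the manner of Razborov \cite{R} and of Kupavskii and Zakharov \cite{KZ},
and uses the theorem of Park and Pham \cite{PP}. Lemma \ref{l:entropy} is an instance of Marton's coupling argument \cite{M}.

Section 2 defines the graph. Section 3 proves a lemma on set systems, which Section 4 applies to a single level.
The levels are combined in Section 5, where Theorem \ref{t:1} is proved.

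\section{The construction}

Throughout, $n$ is sufficiently large and
$$
k=\lfloor n/3 \rfloor\,,\qquad \eps=10\left(\frac{\ln\ln k}{\ln k}\right)^{1/3},\qquad K=\lfloor k^{2-2\eps} \rfloor\,,
$$
$$
b=\lfloor k/10 \rfloor\,,\qquad r=\lfloor K/b \rfloor+1\,,\qquad \rho=1/\ln^2 k\;.
$$
Note that $k^{\eps}$ grows faster than every fixed power of $\ln k$.
The word {\em color} is reserved for the elements of $[n]$. The parts of a proper $K$-coloring of our graph will be called {\em classes}.

For a finite set $X$, let $X_p$ be the random subset that contains each element independently with probability $p$.
We use two standard couplings. If $p \le 1/2$, then two copies of $X_p$ can be made disjoint, by independently sending each element to the first
with probability $p$, to the second with probability $p$, and otherwise to neither.
If $sp \le 1$, then $X_{sp}$ can be made to contain $s$ independent copies of $X_p$.

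We define disjoint sets $V_1,\ldots,V_r$, writing $V_{<i}=V_1 \cup \cdots \cup V_{i-1}$.
A {\em label} of level $i$ is a linear ordering of $V_{<i}$, read from left to right.
A {\em placement} of level $i$ is a linear ordering of $V_{<i} \cup \{*\}$, where $*$ is an extra symbol.
The label of a placement is obtained by deleting $*$. Let $V_i$ be a new copy of the set of all functions from the placements of level $i$ to $[n]$.
We say that $v \in V_i$ {\em uses} the color $a$ on a set of placements if it takes the value $a$ on one of them.
If no set is mentioned, all placements are meant.

Suppose that $v \in V_i$ and that $\pi$ orders a set containing $V_{<i} \cup \{v\}$.
Restrict $\pi$ to $V_{<i} \cup \{v\}$ and rename $v$ as $*$. The value of $v$ on this placement is the {\em color of $v$ in $\pi$}.
In particular, every vertex of $V_{<i}$ has a color in every placement of level $i$.

Let $V=V_1 \cup \cdots \cup V_r$. An ordered pair $(u,v)$ of distinct vertices is {\em safe} if $u$ and $v$ have different colors
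in every ordering of $V$ in which $u$ precedes $v$. The oriented graph $G$ has vertex set $V$.
Two vertices are adjacent if they form a safe pair in at least one order, and we direct the edge according to one such order.

\begin{lemma}\label{l:acyclic}
$f(G) \le n$.
\end{lemma}
\Proof
For an acyclic subgraph $H$, take an ordering $\pi$ of $V$ in which all edges of $H$ point to the right.
Every edge is a safe pair, so the colors in $\pi$ properly color $H$. \qed

\begin{definition}\label{def:2}
A {\em division} of level $i$ is a partition of the placements of level $i$ into linearly ordered {\em pieces}, such that moving $*$ to the right,
with the label fixed, never leads to an earlier piece. A {\em site} is a nonempty set consisting of all placements with a given label in a given piece.
\end{definition}
Empty pieces are discarded whenever they arise.

\begin{lemma}\label{l:adj}
Fix a division of level $i$. Two vertices $u,v \in V_i$ are adjacent in each of the following cases.\\
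(a) For every label, $u$ and $v$ use disjoint sets of colors on the placements with that label.\\
(b) Every color used by both vertices is used by $u$ on just one piece, and by $v$ on just one, strictly earlier, piece.
\end{lemma}
\Proof
Either condition implies $u \neq v$. In any ordering of $V$, the placements of $u$ and $v$ have the same label, which proves (a).
If $u$ precedes $v$, then the piece containing the placement of $u$ is not later than the one containing the placement of $v$.
So in case (b) the pair $(u,v)$ is safe. \qed

\vspace*{10pt}
A set ${\cal U}$ of vertices is {\em $(a,p)$-robust} if, with probability at least $p$, there is some $u \in {\cal U}$
such that all colors used by $u$ lie in $[n]_\rho \cup \{a\}$.

\begin{lemma}\label{l:robust}
Let ${\cal U}$ be $(a,0.99)$-robust and let ${\cal U}'$ be $(a',0.99)$-robust. Then some $u \in {\cal U}$ and $u' \in {\cal U}'$
use no common color if $a \neq a'$, and no common color other than $a$ if $a=a'$.
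\end{lemma}
\Proof
Take disjoint copies $Y,Y'$ of $[n]_\rho$. With probability at least $0.98-4\rho>0$, both avoid $a$ and $a'$,
the set $Y \cup \{a\}$ contains the colors of a member of ${\cal U}$, and $Y' \cup \{a'\}$ contains the colors of a member of ${\cal U}'$. \qed

\section{Shifted patterns}

In this section $Z$ is a set of $k$ colors, $1 \le m \le k^{1-\eps}$, and ${\cal F}$ is a nonempty family of at most $k^3$ subsets of $Z$,
each of size at most $k/2$. A {\em cell} is a pair $(a,j) \in Z \times [m]$, where $a$ is its color and $j$ is its {\em position}.
A {\em pattern} is a set of cells with distinct colors.

Two patterns are {\em shifted} if all their common colors have a larger position in the first, or all have a larger position in the second.
In particular, {\em color-disjoint} patterns, those with no common color, are shifted. Only the empty pattern is shifted with itself.
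A pattern is {\em rich} if, for all $j \in [m]$ and $F \in {\cal F}$, it has at least $\ln^3 k$ cells in position $j$ whose colors are not in $F$.
A family ${\cal P}$ of patterns {\em owns} a cell $z$ if, with probability at least $0.99$, there is $P \in {\cal P}$ such that $z \in P$
and $Z_\rho$ contains the colors of $P \setminus \{z\}$.

\begin{lemma}\label{l:pattern}
Suppose the rich patterns are partitioned into at most $K$ families, none of which contains two shifted patterns. Then one of the families owns a cell.
\end{lemma}

The proof needs three lemmas. A {\em cover} of a family ${\cal H}$ of sets is a family ${\cal S}$ such that each member of ${\cal H}$
contains a member of ${\cal S}$. Its {\em $q$-weight} is $\sum_{S \in {\cal S}} q^{|S|}$.
The first lemma is the theorem of Park and Pham \cite[Theorem 1.1]{PP}.

\begin{lemma}\label{l:pp}
There is an absolute constant $C$ with the following property. Let ${\cal H}$ be a nonempty family of subsets of a finite set $X$,
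each of size at most $k$, and suppose that every cover of ${\cal H}$ has $q$-weight larger than $1/2$.
If $Cq\ln k \le p \le 1$, then $X_p$ contains a member of ${\cal H}$ with probability at least $1/2$. \qed
\end{lemma}

For the rest of the section put
$$
d=\lceil 6/\eps \rceil\,,\qquad t=d\,\lceil 5(2/\rho)^d \rceil\,,\qquad q=\frac{1}{m\ln^4 k}\,,\qquad L=(\ln k)^{4d^2}\;.
$$
We have $d \le (\ln k)^{1/3}$ and $td \le (\ln k)^{3d}$. Also $\ln L \le 196\,\eps^{-2}\ln\ln k$, so $L \le k^{\eps/5}$ by the choice of $\eps$.

\begin{lemma}\label{l:cores}
Let ${\cal P}$ be a family of nonempty patterns, no two of them shifted, which owns no cell.
Then ${\cal P}$ has a cover by patterns of two kinds, called {\em large patterns} and {\em cores}, such that:\\
(i) Each large pattern has more than $d$ cells, and the total $q$-weight of the large patterns is at most $1$.\\
(ii) Each core has between $2$ and $d$ cells, and no two cores are shifted.\\
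(iii) No pattern contains more than $2(td)^d$ cores.
\end{lemma}
\Proof
Let ${\cal S}$ be a cover of ${\cal P}$ of minimum $q$-weight. Its weight is at most $1$, since $\{\emptyset\}$ is a cover.
By minimality, each $S \in {\cal S}$ lies in a member of ${\cal P}$, so it is a pattern.
Call $S \in {\cal S}$ large if $|S|>d$, and {\em small} otherwise. Then (i) holds.

Fix $S \in {\cal S}$. The family $\{P \setminus S : S \subseteq P \in {\cal P}\}$ has no cover of $q$-weight at most $1/2$,
because replacing $S$ by its unions with the members of such a cover would lower the weight of ${\cal S}$.
Apply Lemma \ref{l:pp} to this family with $X=Z \times [m]$ and $p=\rho/(20m)$.
Each color occurs in $X_p$ independently, with probability at most $\rho/20$. Taking ten independent copies, we find that
\begin{equation}\label{e:extend}
\Pr\left[\,Z_{\rho/2} \mbox{ contains the colors of } P \setminus S \mbox{ for some } S \subseteq P \in {\cal P}\,\right] \ge 0.999\;.
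\end{equation}

We claim that two small patterns $S,S'$, equal or not, are never shifted. Take two disjoint copies of $Z_{\rho/2}$.
With positive probability, both avoid the at most $2d$ colors of $S \cup S'$, the first satisfies the event in (\ref{e:extend}) for $S$,
and the second satisfies it for $S'$. This gives members $P \supseteq S$ and $P' \supseteq S'$ of ${\cal P}$
whose common colors are exactly those of $S$ and $S'$. If $S,S'$ were shifted, then $P,P'$ would be shifted as well.

Call a pattern $T$ {\em firm} if, for every set $A$ of at most $t$ colors not occurring in $T$, some small pattern contains $T$ and has no color in $A$.
Small patterns are firm, and firm patterns have at most $d$ cells. The cores are the inclusion-minimal firm patterns.
Every small pattern contains a core, so the cores and the large patterns cover ${\cal P}$.

Let $T,T'$ be cores, possibly equal. Choose a small $S \supseteq T$ avoiding the colors of $T'$ that are not in $T$,
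and then a small $S' \supseteq T'$ avoiding the colors of $S$ that are not in $T'$.
The common colors of $S,S'$ are exactly those of $T,T'$. Hence $T,T'$ are not shifted. In particular, the empty pattern is not a core.

Suppose that $\{z\}$ is a core. By firmness we can greedily choose small patterns $S_1,\ldots,S_{t/d}$ containing $z$
for which the sets $S_i \setminus \{z\}$ are pairwise color-disjoint. The probability that $Z_{\rho/2}$ contains the colors of one of these sets is at least
$1-(1-(\rho/2)^d)^{t/d} \ge 1-e^{-5}$. Applying (\ref{e:extend}) to the corresponding $S_i$, with an independent copy of $Z_{\rho/2}$,
shows that ${\cal P}$ owns $z$, since $0.999(1-e^{-5})>0.99$. This contradiction completes the proof of (ii).

For a pattern $T$, take a maximal collection of cores $S \supsetneq T$ whose differences $S \setminus T$ are pairwise color-disjoint.
It has at most $t$ members. Indeed, otherwise every set of at most $t$ colors not occurring in $T$ would be avoided by one of these cores.
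As that core is firm, $T$ would be firm too, contradicting the minimality of the cores.
So there is a set $A_T$ of at most $td$ colors such that $S \setminus T$ has a color in $A_T$ for every core $S \supsetneq T$.
A core inside a given pattern $P$ can therefore be built from the empty pattern by repeatedly adding to the current pattern $T$
a cell of $P$ with color in $A_T$. The number of such cores is at most $\sum_{s=0}^d (td)^s \le 2(td)^d$. \qed

\vspace*{10pt}
The next lemma is where the order of the positions is used. It saves one factor $|J|$ over the count that one would expect without it.

\begin{lemma}\label{l:count}
Consider a family of cores satisfying (ii) and (iii) of Lemma \ref{l:cores}. Let $\emptyset \neq J \subseteq [m]$ and $1 \le s \le d$.
Let ${\cal T}$ be a set of triples $(S,T,z)$ in which $S$ is a core, $T \subseteq S$, $z \in S \setminus T$,
and $S \setminus T$ consists of $s$ cells, all with positions in $J$.
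Suppose that for any two triples $(S,T,z)$ and $(S',T',z')$, either $T,T'$ are color-disjoint, or $T=T'$ and $z,z'$ have the same position.
Then $|{\cal T}| \le L|J|^{s-1}$.
\end{lemma}
\Proof
For a cell $y$ with position in $J$, let $j(y)$ be the rank of that position in $J$.
Put each color independently and uniformly into one of three sets $A_1,A_2,A_3$. Set $x(a)=0$ for $a \in A_2$,
and for each $a \in A_3$ choose $x(a)$ independently and uniformly from $\{-|J|,\ldots,|J|\}$.
A triple $(S,T,z)$ {\em survives} if the colors of $T$ are in $A_1$, the color of $z$ is in $A_2$, the other colors of $S$ are in $A_3$,
and every $y \in S \setminus T$ satisfies $j(y)=j(z)+x(a)$, where $a$ is the color of $y$.
This has probability at least $3^{-d}(2|J|+1)^{1-s} \ge 9^{-d}|J|^{1-s}$.

Suppose that $(S,T,z)$ and $(S',T',z')$ survive and that $j(z)>j(z')$. Then $T,T'$ are color-disjoint, so all common colors of $S,S'$ lie in $A_2 \cup A_3$.
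Each of them has a larger position in $S$ than in $S'$, contradicting (ii). Thus all surviving triples have the same value of $j(z)$.
It follows that a color has the same position in all surviving cores in which it occurs.
For colors in $A_2 \cup A_3$ this is because $x$ determines the position, and for colors in $A_1$ it is the assumption on ${\cal T}$.
So the union of the surviving cores is a pattern, and by (iii) there are at most $2(td)^d$ of them.
A core lies in at most $d2^d$ triples. Taking expectations gives
$|{\cal T}| \le 9^d \cdot d2^d \cdot 2(td)^d\,|J|^{s-1} \le L|J|^{s-1}$. \qed

\vspace*{10pt}
\noindent
{\bf Proof of Lemma \ref{l:pattern}.}\,
Assume that no family owns a cell, and apply Lemma \ref{l:cores} to each family.
We construct a rich pattern that contains no core and no large pattern of any family. This is a contradiction, since it must belong to one of the families.
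Sums over cores will run over all the families, with multiplicity. Put $\theta=(\ln^4 k)/k$ and $\delta=k^{-\eps}$.
Then $m\theta \le 1$ and $\theta/q \le k^{-\eps/2}$.

We first discard a few colors. For a nonempty pattern $T$ and a position $j$, let $w(T,j)$ be the sum of $\theta^{|S \setminus T|}$
over the cores $S \supseteq T$ for which $S \setminus T$ has a cell in position $j$. Call $T$ {\em heavy} if $w(T,j)>\delta$ for some $j$.
Let $T_1,\ldots,T_N$ be a maximal collection of pairwise color-disjoint heavy patterns, and let $w(T_i,j_i)>\delta$.
Apply Lemma \ref{l:count}, for each family and each $s$, with $J=[m]$ and the triples $(S,T_i,z)$ in which $z$ has position $j_i$. We get
$$
N\delta \le K\sum_{s=1}^d Lm^{s-1}\theta^s \le KLd\,\theta\;.
$$
Each $T_i$ has fewer than $d$ cells, so together they have at most $d^2Lk^{1-\eps}\ln^4 k=o(k)$ colors.
Let $Z'$ consist of the other colors. Then $|Z'| \ge 0.9k$, and no heavy pattern has all its colors in $Z'$.

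Next we select one cell of each core. For a nonempty $J \subseteq [m]$, Lemma \ref{l:count} with $T=\emptyset$ shows that
the cores whose positions all lie in $J$ have total $\theta$-weight at most
$$
K\sum_{s=2}^d L|J|^{s-1}\theta^s \le KLd\,\theta^2|J| \le \delta|J|/d\;.
$$
So for some $j \in J$, those among them that have a cell in position $j$ have total $\theta$-weight at most $\delta$.
Starting with $J=[m]$, remove such positions one at a time. Let the {\em head} of a core be one of its cells whose position is removed first.
For every $j$, the cores with head in position $j$ now have total $\theta$-weight at most $\delta$.

Form a random pattern $\Omega$ as follows. Independently, each color of $Z'$ receives each of the $m$ positions with probability $\theta$,
and is omitted with probability $1-m\theta$. A set $S$ of cells lies in $\Omega$ with probability $\theta^{|S|}$ if it is a pattern with colors in $Z'$,
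and with probability $0$ otherwise. Each of the following three statements holds with probability $1-o(1)$.

First, $\Omega$ contains no large pattern. By Lemma \ref{l:cores}(i), the expected number of large patterns in $\Omega$ is at most $K(\theta/q)^d \le Kk^{-3}$.

Second, for all $j \in [m]$ and $F \in {\cal F}$, at least $0.2\ln^4 k$ cells of $\Omega$ have position $j$ and color outside $F$.
Their number is binomial with mean at least $0.4\ln^4 k$, so this follows from Chernoff's inequality and the union bound.

Third, for every $j$, at most $d^2$ cells in position $j$ are heads of cores contained in $\Omega$.
If this fails for $j$, then we can greedily choose cores $S_1,\ldots,S_d \subseteq \Omega$, with heads in position $j$,
such that the head of each is outside the union of its predecessors. Fix such a union $U$, which is a pattern with at most $d^2$ cells and with colors in $Z'$.
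For each $T \subseteq U$, the sum of $\theta^{|S \setminus U|}$ over the possible next cores $S$ with $S \cap U=T$ is at most $\delta$.
This is the choice of the heads if $T=\emptyset$, and otherwise it holds because $T$ is not heavy.
Hence the expected number of such sequences is at most $(2^{d^2}\delta)^d \le k^{-\eps d/2} \le k^{-3}$, and we sum over $j$.

Fix an outcome for which all three statements hold, and delete from $\Omega$ the head of every core that it contains.
What remains has no core and no large pattern, and it is rich because $0.2\ln^4 k-d^2 \ge \ln^3 k$. \qed

\section{Classes on a single level}

Lemma \ref{l:pattern} will tie a class to one color on one piece. We need to tie it to one label as well.
The number of labels is not under our control, so the bounds in the next two lemmas do not depend on it. Put $\ell=40\ln k$.

\begin{lemma}\label{l:entropy}
Let $W$ be a random subset of a finite set $\Lambda$ that contains the elements independently, each with probability at most $\rho/e^2$.
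Suppose that $\Pr[W \in {\cal A}] \ge 1/K$. Then, with probability at least $0.95$, some $A \in {\cal A}$ satisfies $|A \setminus \Lambda_\rho| \le \ell$.
\end{lemma}
\Proof
Let $A$ have the law of $W$ conditioned on $W \in {\cal A}$, and expose $A$ one element at a time.
Let $p_\lambda=\Pr[\lambda \in W]$, and let $\alpha_\lambda$ be the probability that $\lambda \in A$ given the earlier exposures.
Write $D(\alpha\|p)=\alpha\ln\frac{\alpha}{p}+(1-\alpha)\ln\frac{1-\alpha}{1-p}$. The chain rule for relative entropy gives
$$
\sum_{\lambda \in \Lambda} \E\,D(\alpha_\lambda\|p_\lambda)=\ln\frac{1}{\Pr[W \in {\cal A}]} \le \ln K\;.
$$
Take independent uniform variables $\xi_\lambda \in [0,1]$. Put $\lambda$ in $A$ if $\xi_\lambda \le \alpha_\lambda$, and in $\Lambda_\rho$ if $\xi_\lambda \le \rho$.
Given the earlier exposures, $\lambda \in A \setminus \Lambda_\rho$ has probability $\max\{\alpha_\lambda-\rho,0\}$.
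This is at most $D(\alpha_\lambda\|p_\lambda)$, because $D$ is nonnegative and $D(\alpha\|p) \ge \alpha\ln(\alpha/p)-\alpha \ge \alpha$ when $\alpha \ge e^2p$.
Thus $\E|A \setminus \Lambda_\rho| \le \ln K \le \ell/20$, and Markov's inequality applies. \qed

\vspace*{10pt}
Let $X$ be the disjoint union of finite sets $Z$ and $\Lambda$. A family ${\cal H}$ of subsets of $X$ is {\em abundant} if,
with probability at least $0.9$, there is $H \in {\cal H}$ for which $H \setminus X_\rho$ is a subset of $\Lambda$ of size at most $\ell$.

\begin{lemma}\label{l:labels}
For every abundant family ${\cal H}$ there is a set $\Lambda_0 \subseteq \Lambda$ of size at most $\ln^3 k$ with the following property.
If ${\cal H}'$ is abundant and all its members avoid $\Lambda_0$, then some member of ${\cal H}$ is disjoint from some member of ${\cal H}'$.
\end{lemma}
\Proof
For each outcome $Y$ of $X_\rho$, fix $H(Y) \in {\cal H}$ as in the definition if there is one, and let $M(Y)=H(Y) \setminus Y$.
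If there is none, let $M(Y)=\emptyset$. Let $\Lambda_0$ consist of the elements that belong to $M(X_\rho)$ with probability larger than $1/(10\ell)$.
Then $|\Lambda_0| \le 10\ell^2 \le \ln^3 k$.

Define $H'$ and $M'$ in the same way for ${\cal H}'$. Take disjoint copies $Y,Y'$ of $X_\rho$, and write $M=M(Y)$ and $M'=M'(Y')$.
Given $Y$, an element outside $Y$ lies in $Y'$ with probability $\rho/(1-\rho) \le 2\rho$.
Hence $\E|M \cap Y'| \le 2\rho\ell$, and likewise $\E|M' \cap Y| \le 2\rho\ell$.

For $x \in \Lambda$, let $\psi_x(Y)$ and $\psi'_x(Y')$ be the indicators of $x \in M$ and $x \in M'$.
The events that a given element lies in $Y$ and that it lies in $Y'$ have correlation $-\rho/(1-\rho)$, and different elements are independent.
Expanding in the orthonormal $\rho$-biased Fourier basis and using Parseval's identity, we obtain
$$
\E[\psi_x\psi'_x]=\sum_{B \subseteq X}\left(\frac{-\rho}{1-\rho}\right)^{|B|}\widehat{\psi_x}(B)\widehat{\psi'_x}(B)
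\le \E[\psi_x]\,\E[\psi'_x]+\rho\left(\E[\psi_x]+\E[\psi'_x]\right).
$$
We have $\psi'_x=0$ for $x \in \Lambda_0$, and $\E[\psi_x] \le 1/(10\ell)$ for the other $x$.
Summing over $x$ gives $\E|M \cap M'| \le 0.1+2\rho\ell$.
So, with probability at least $0.7-6\rho\ell>0$, both $H(Y)$ and $H'(Y')$ are defined and $Y \cup M$ is disjoint from $Y' \cup M'$.
In that case $H(Y) \cap H'(Y')=\emptyset$. \qed

\vspace*{10pt}
We can now state what a single level provides. Suppose we are given a division of level $i$, a set $Z$ of $k$ colors, and a set $F(Q)$ of colors for each piece $Q$.
A vertex of $V_i$ is {\em admissible} if it uses only colors of $Z$, uses each color on at most one piece,
and for every piece $Q$ uses no color of $F(Q)$ on $Q$.

\begin{lemma}\label{l:level}
Suppose that $G$ is properly colored with $K$ classes, that the division has at most $k^{1-\eps}/2$ pieces, and that $|F(Q)| \le 2b$ for every piece $Q$.
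Then there are a site $\sigma$ and $b$ distinct classes with the following property. Each of these classes $\gamma$ contains, for some color $a_\gamma$,
an $(a_\gamma,0.99)$-robust set ${\cal U}_\gamma$ of admissible vertices, none of which uses $a_\gamma$ outside $\sigma$.
\end{lemma}
\Proof
We describe a procedure in which every site $\sigma$ has a set $E(\sigma)$ of at most $b$ {\em banned} colors, and some sites are {\em private}.
At the start no color is banned and no site is private. The {\em current division} is obtained from the given one by removing each private site
from its piece $Q$ and making it a new piece. The new pieces taken from $Q$ are placed directly after $Q$, in any order.
This is again a division, and it has the same sites.

\vspace*{6pt}
\noindent
{\em One step of the procedure.}
For a site $\sigma$ of the given piece $Q$, put $F_\sigma=(F(Q) \cup E(\sigma)) \cap Z$, so that $|F_\sigma| \le 3b \le k/2$.
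Let ${\cal F}$ be the family of distinct sets $F_\sigma$, and identify the current pieces with the positions $1,\ldots,m$, in order.
We verify below that $m \le k^{1-\eps}$ and $|{\cal F}| \le k^3$ at every step.

Each rich pattern $P$ defines a random vertex $v_P \in V_i$ which is constant on every site.
Its value on $\sigma$ is uniform among the colors outside $F_\sigma$ that $P$ places at the current piece containing $\sigma$,
and different sites are independent. Every outcome is admissible. Assign $P$ to a class that contains $v_P$ with probability at least $1/K$.
If $P$ and $P'$ are shifted, then every outcome of $v_P$ is adjacent to every outcome of $v_{P'}$, by Lemma \ref{l:adj}(b) for the current division.
So $P$ and $P'$ are assigned to different classes.
By Lemma \ref{l:pattern} there is a class $\gamma$ whose family of patterns owns a cell $(a,R)$, where $R$ is a current piece.
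We say that the step {\em selects} $\gamma$.

Let ${\cal U}$ be the set of those vertices of $\gamma$ that are outcomes of $v_P$ for some $P$ which is assigned to $\gamma$ and contains $(a,R)$.
Then ${\cal U}$ is $(a,0.99)$-robust. Its members use $a$ only on sites of $R$ at which $a$ is not banned.

Let $\Lambda$ be the set of labels of level $i$. For $u \in {\cal U}$, let $H(u) \subseteq Z \cup \Lambda$ consist of the colors other than $a$ that $u$ uses,
together with the labels of the sites on which $u$ uses $a$. The family ${\cal H}=\{H(u) : u \in {\cal U}\}$ is abundant.
Indeed, with probability at least $0.99$, the set $Z_\rho \cup \{a\}$ contains the colors of one of the patterns $P$ above. Fix this $P$.
The vertex $v_P$ uses $a$ independently for different labels, each time with probability at most $1/\ln^3 k \le \rho/e^2$.
By Lemma \ref{l:entropy}, with probability at least $0.95$ over $\Lambda_\rho$, some outcome of $v_P$ lies in $\gamma$
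and uses $a$ for at most $\ell$ labels outside $\Lambda_\rho$.

The step ends in one of two ways.
\begin{itemize}
\item
If $R$ is a private site, this is a {\em private step}. We ban $a$ at $R$. If this is the $b$'th private step at $R$, the procedure stops.
\item
Otherwise this is an {\em ordinary step}. Take the set $\Lambda_0$ given by Lemma \ref{l:labels} for ${\cal H}$, and ban $a$ at every site of $R$ whose label is in $\Lambda_0$.
Each of these sites that now has $b$ banned colors becomes private, and its set of banned colors is reset to $\emptyset$.
\end{itemize}

\noindent
{\em No class is selected by two steps of the same kind.}
Suppose that $\gamma$ is selected with $a,R,{\cal U},{\cal H}$, and later, by a step of the same kind, with $a',R',{\cal U}',{\cal H}'$.
We obtain a contradiction by finding adjacent vertices $u \in {\cal U}$ and $u' \in {\cal U}'$.
Let $Q \supseteq R$ and $Q' \supseteq R'$ be pieces of the given division.
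If $a \neq a'$ or $Q \neq Q'$, then the vertices supplied by Lemma \ref{l:robust} are adjacent, by Lemma \ref{l:adj} for the given division.
So assume that $a=a'$ and $Q=Q'$.

If both steps are private, then the members of ${\cal U}$ use $a$ only on the site $R$.
The members of ${\cal U}'$ use $a$ only on $Q \setminus R$, because $a$ remains banned at $R$.
No other site of $Q$ has the same label as $R$. Hence Lemmas \ref{l:robust} and \ref{l:adj}(a) give adjacent vertices.

If both steps are ordinary, consider a site of $Q$ with label in $\Lambda_0$. At the later step it is either private, and so not part of $R'$,
or $a$ is still banned there. Thus all members of ${\cal H}'$ avoid $\Lambda_0$.
Lemma \ref{l:labels} gives $u$ and $u'$ with $H(u) \cap H(u')=\emptyset$, and they are adjacent by Lemma \ref{l:adj}(a).

\vspace*{6pt}
\noindent
{\em The procedure stops.}
At any time there have been at most $K$ steps of each kind. The ordinary steps have therefore imposed at most $K\ln^3 k$ bans,
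so there are at most $K(\ln^3 k)/b \le k^{1-\eps}/2$ private sites. This gives $m \le k^{1-\eps}$.
At most $K\ln^3 k$ sites have ever had a banned color, so $|{\cal F}| \le k+K\ln^3 k \le k^3$.
Thus another step is always possible unless the procedure has stopped, and it must stop within $2K$ steps.
At that point $b$ private steps have taken place at one site $\sigma$. They selected $b$ distinct classes, and their sets ${\cal U}$ are as required. \qed

\section{Lower bound for $f(n)$}

{\bf Proof of Theorem \ref{t:1}.}\,
We prove that $\chi(G)>K$. Then $\chi(G)>k^{2-2\eps}$, which exceeds the bound in the theorem for large $n$.
Lemma \ref{l:acyclic} and the product bound give the remaining assertions.

Assume that $G$ is properly colored with $K$ classes. We go through the levels $i=1,\ldots,r$. On reaching level $i$ we will have the following objects.
\begin{itemize}
\item
A set $\Gamma$ of $(i-1)b$ classes. Each $\gamma \in \Gamma$ has a color $a_\gamma$ and an $(a_\gamma,0.99)$-robust set ${\cal U}_\gamma \subseteq \gamma \cap V_{<i}$.
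\item
A division of level $i$ with at most $2i-1$ pieces, and for each piece $Q$ a set $B(Q) \subseteq \Gamma$ with $|B(Q)| \le 2b$.
\end{itemize}
They will satisfy the following condition.
\begin{quote}
$(\star)$\, For every piece $Q$ and every $\gamma \in \Gamma \setminus B(Q)$, there are an $(a_\gamma,0.4)$-robust set
${\cal U}_{\gamma,Q} \subseteq {\cal U}_\gamma$ and a side, left or right, such that in every placement of $Q$,
all members of ${\cal U}_{\gamma,Q}$ that have color $a_\gamma$ lie on that side of $*$.
\end{quote}
For $i=1$ we take $\Gamma=\emptyset$ and a single piece.

\vspace*{6pt}
\noindent
{\em Finding $b$ new classes.}
The complement of $[n]_{1/2}$ can be made to contain $\lfloor 1/(2\rho) \rfloor$ independent copies of $[n]_\rho$.
So the probability that every member of a given $(a,0.4)$-robust set uses a color of $[n]_{1/2} \setminus \{a\}$ is at most $0.6^{\lfloor 1/(2\rho) \rfloor}=o(k^{-3})$.
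There are at most $2rK \le k^3$ sets ${\cal U}_\gamma$ and ${\cal U}_{\gamma,Q}$, and $|[n]_{1/2}| \ge k$ with probability $1-o(1)$.
We can therefore fix a set $Z$ of $k$ colors such that each ${\cal U}_\gamma$ and each ${\cal U}_{\gamma,Q}$ has a member
that uses no color of $Z \setminus \{a_\gamma\}$. Put $F(Q)=\{a_\gamma : \gamma \in B(Q)\}$.

We claim that every admissible $v \in V_i$ has a neighbor in every $\gamma \in \Gamma$.
If $v$ does not use $a_\gamma$, then some member of ${\cal U}_\gamma$ has no color in common with $v$, and the two are adjacent.
Otherwise $v$ uses $a_\gamma$ on exactly one piece $Q$, and $\gamma \notin B(Q)$.
Take $u \in {\cal U}_{\gamma,Q}$ that uses no color of $Z \setminus \{a_\gamma\}$.
If $u$ and $v$ have the same color in an ordering of $V$, then this color is $a_\gamma$, so the placement of $v$ lies in $Q$.
By $(\star)$, $u$ then lies on the prescribed side of $v$. Hence $(v,u)$ is safe if that side is left, and $(u,v)$ is safe if it is right. This proves the claim.

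Since $2r-1 \le k^{1-\eps}/2$, Lemma \ref{l:level} applies. It gives a site $\sigma$, say with label $\lambda$ in the piece $Q_0$,
and a set $\Gamma_0$ of $b$ classes with their colors $a_\gamma$ and sets ${\cal U}_\gamma \subseteq V_i$.
These classes contain admissible vertices, so $\Gamma_0 \cap \Gamma=\emptyset$ by the claim.
If $i=r$, we have found $rb>K$ distinct classes, which is the desired contradiction.

\vspace*{6pt}
\noindent
{\em Passing to level $i+1$.}
Let $i<r$. The new set of classes is $\Gamma \cup \Gamma_0$.
For $\gamma \in B(Q_0)$, the label $\lambda$ orders ${\cal U}_\gamma$. Let $x_\gamma$ be the first member of ${\cal U}_\gamma$
such that the members up to and including $x_\gamma$ form an $(a_\gamma,0.4)$-robust set.
The members from $x_\gamma$ onwards also form such a set, since $0.99-0.4 \ge 0.4$.
If $B(Q_0) \neq \emptyset$, let $x$ be a median in $\lambda$ of the vertices $x_\gamma$, counted with multiplicity.
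Thus at most $b$ classes $\gamma \in B(Q_0)$ have $x_\gamma$ strictly to the left of $x$, and at most $b$ have $x_\gamma$ strictly to its right.

Deleting $V_i$ from a placement of level $i+1$ gives a placement of level $i$, which we call its {\em restriction}.
A placement whose restriction is not in $\sigma$ is put in the piece of its restriction. We call these pieces {\em old} and keep their names and order.
The placements with restriction in $\sigma$ form two new pieces: $Q^-$, in which $*$ is to the left of $x$, and $Q^+$, in which $*$ is to the right of $x$.
(If $B(Q_0)=\emptyset$, all of them go to $Q^-$.) We insert $Q^-$ and then $Q^+$ directly after $Q_0$.
This is a division of level $i+1$ with at most $2i+1$ pieces. Each old piece keeps its set $B(Q)$, and we define
\begin{eqnarray*}
B(Q^-) & = & \Gamma_0 \cup \{\gamma \in B(Q_0) : x_\gamma \mbox{ is strictly to the left of } x\}\,,\\
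B(Q^+) & = & \Gamma_0 \cup \{\gamma \in B(Q_0) : x_\gamma \mbox{ is strictly to the right of } x\}\,.
\end{eqnarray*}
Both sets have size at most $2b$. It remains to verify $(\star)$, and there are three cases.

Suppose first that $\gamma \in \Gamma$, and that either $Q$ is old and $\gamma \notin B(Q)$, or $Q \in \{Q^-,Q^+\}$ and $\gamma \notin B(Q_0)$.
The restriction of a placement determines the colors of the vertices of $V_{<i}$ and their positions relative to $*$.
So we can keep the set and the side that were used on level $i$ for $Q$, or for $Q_0$, respectively.

Suppose next that $\gamma \in B(Q_0) \setminus B(Q^-)$ and $Q=Q^-$. Let ${\cal U}_{\gamma,Q}$ consist of the members of ${\cal U}_\gamma$ from $x_\gamma$ onwards in $\lambda$.
Every placement in $Q^-$ orders $V_{<i}$ as $\lambda$ and has $*$ to the left of $x$, while $x_\gamma$ is not to the left of $x$.
Hence all these members lie to the right of $*$. For $\gamma \in B(Q_0) \setminus B(Q^+)$ and $Q=Q^+$,
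the members up to and including $x_\gamma$ lie to the left of $*$, in the same way.

Finally, suppose that $\gamma \in \Gamma_0$ and $Q$ is old. Take ${\cal U}_{\gamma,Q}={\cal U}_\gamma$,
and let $u \in {\cal U}_\gamma$ have color $a_\gamma$ in a placement $\omega \in Q$. As $u$ uses $a_\gamma$ only on $\sigma$,
the placement of $u$ determined by $\omega$ has label $\lambda$ and lies in $Q_0$. So the restriction of $\omega$ also has label $\lambda$.
That restriction is not in $\sigma$, and therefore $Q \neq Q_0$. By Definition \ref{def:2}, applied on level $i$ to the label $\lambda$,
the vertex $u$ lies to the right of $*$ if $Q$ is earlier than $Q_0$, and to the left of $*$ if $Q$ is later. The side depends only on $Q$, as required.

Thus $(\star)$ holds on level $i+1$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AHSRT}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, and S.~Thomass\'e.
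Oriented trees in digraphs. {\em Discrete Mathematics}, 313:967--974, 2013.

\bibitem{BGR}
S.~Bessy, D.~Gon\c{c}alves, and A.~Reinald.
Oriented trees in $O(k\sqrt{k})$-chromatic digraphs, a subquadratic bound for Burr's conjecture. arXiv:2402.19351.

\bibitem{B}
S.~A. Burr. Subtrees of directed graphs and hypergraphs. {\em Congressus Numerantium}, 28:227--239, 1980.

\bibitem{DFR}
I.~Dinur, E.~Friedgut, and O.~Regev.
Independent sets in graph powers are almost contained in juntas. {\em Geometric and Functional Analysis}, 18:77--97, 2008.

\bibitem{ES}
M.~El-Zahar and N.~Sauer.
The chromatic number of the product of two 4-chromatic graphs is 4. {\em Combinatorica}, 5:121--126, 1985.

\bibitem{FLC}
L.~Fan, J.~Lu, and Y.~Chen. A near-linear upper bound for Burr's conjecture. arXiv:2609.18175.

\bibitem{FKS}
J.~Fox, M.~Kwan, and B.~Sudakov.
Acyclic subgraphs of tournaments with high chromatic number. {\em Bulletin of the London Mathematical Society}, 53:619--630, 2021.

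\bibitem{KK}
S.~Kiselev and A.~Kupavskii. Trivial colors in colorings of Kneser graphs. arXiv:2012.14528.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. arXiv:2203.13379.

\bibitem{M}
K.~Marton. A simple proof of the blowing-up lemma. {\em IEEE Transactions on Information Theory}, 32:445--446, 1986.

\bibitem{NY}
S.~Nassar and R.~Yuster. Acyclic subgraphs with high chromatic number. {\em European Journal of Combinatorics}, 75:11--18, 2019.

\bibitem{PP}
J.~Park and H.~T. Pham. A proof of the Kahn--Kalai conjecture. {\em Journal of the American Mathematical Society}, 37:235--243, 2024.

\bibitem{R}
A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. {\em Doklady Akademii Nauk SSSR}, 281:798--801, 1985.

\bibitem{S}
Y.~Shitov. Counterexamples to Hedetniemi's conjecture. {\em Annals of Mathematics}, 190:663--667, 2019.

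\bibitem{Y}
R.~Yuster. Acyclic subgraphs of digraphs with high chromatic number. arXiv:2512.21950.

\bibitem{Z}
A.~A. Zykov. On some properties of linear complexes. {\em Matematicheskii Sbornik}, 24:163--188, 1949.

\end{thebibliography}

\end{document}
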